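\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CH}{\mathcal H}
\newcommand{\CS}{\mathcal S}
\newcommand{\CL}{\mathcal L}
\newcommand{\CD}{\mathcal D}
\newcommand{\CN}{\mathcal N}
\newcommand{\CA}{\mathcal A}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\td}{\operatorname{trdeg}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Rae}{\R_{an,exp}}

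\title[Hilbert's thirteenth problem for theta functions]{Hilbert's thirteenth problem for theta functions and period maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a non-constant Siegel modular form of genus $g$ cannot be built, even locally, from arbitrary analytic functions of fewer than $g(g+1)/2$ variables by composition, implicit definition, differentiation and taking primitives. If primitives are excluded, abelian functions of $(z,\tau)$ require exactly one variable more. Similar results hold for real $C^\infty$ functions. The method gives an Ax--Schanuel theorem for period maps over the field of all functions built from fewer variables. As a consequence we determine how many variables the analytic functions of $\Rae$ must have in order to define the classical embeddings locally.
\end{abstract}

\maketitle

\section{Introduction}

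Our aim is to find how many variables the classical maps in the theory of abelian varieties really require. Peterzil and Starchenko \cite{PS} proved that theta functions, and with them the projective embeddings of abelian varieties and their moduli spaces, are definable on suitable fundamental domains in the o-minimal structure $\Rae$. This was extended to all period maps in \cite{BKT}, and Binyamini \cite{Bin} showed that a smaller, effectively o-minimal structure is enough. These structures contain analytic functions of arbitrarily many variables. We show that this is unavoidable, and we compute the exact number of variables for each genus.

This is a form of Hilbert's thirteenth problem, which asks for a proof that a given function is not a superposition of functions of fewer variables. For continuous superpositions there is no obstruction, by the theorem of Kolmogorov and Arnold. For analytic and smooth superpositions, Hilbert and Vitushkin showed by counting that a generic function cannot be represented (see \cite{Vit}). Randriambololona \cite{Ran} showed, also by a counting argument, that $\R_{an}$ is not generated by its functions of a bounded number of variables.

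Particular functions are harder to treat. Ostrowski \cite{Ost} dealt with $\sum x^n/n^y$ by proving that it satisfies no algebraic differential equation, and Stepanova \cite{Ste} constructed differentially algebraic functions that are not superpositions of analytic functions of one variable and addition. Theta functions and periods satisfy so many differential equations that they lie in differential fields of finite transcendence degree. As far as we know, no function of this kind has been shown to need several variables.

\medskip

We now describe the setting. Let $k$ be $\C$ or $\R$, and put $\nu=1$ in the first case and $\nu=2$ in the second. Let $\CS_q$ be the class of germs obtained from polynomials, and from \emph{all} germs in at most $q$ variables over $k$, by composition and the implicit function theorem. Let $\CL_q$ be the class obtained by allowing also primitives of closed $1$-forms, in any number of variables. Both classes are closed under differentiation. We treat germs as formal power series, so that holomorphic functions are covered when $k=\C$ and $C^\infty$ functions when $k=\R$. In the real case a complex-valued function is replaced by its real and imaginary parts.

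Let $\CH_g$ be the Siegel half space, of dimension $r_g=g(g+1)/2$. Our first result is the following (see Theorem \ref{modular}).

\begin{thm}\label{main1}
Let $f$ be a non-constant Siegel modular form of genus $g$ for a congruence subgroup, or a non-constant quotient of two such forms. If $q<\nu r_g$ then, at every point of $\CH_g$, the germ of $f$ is transcendental over the field generated by $\CL_q$.
\end{thm}

The bound is optimal, since $f$ is itself a function of $\nu r_g$ variables. For $g=1$ the theorem says that $j$ cannot be built from smooth functions of one real variable. The complex exponential, in contrast, is built from the real functions $\exp$, $\sin$ and $\cos$.

Next we let the point on the abelian variety vary. By an \emph{abelian function} we mean a meromorphic function $f(z,\tau)$ on $\C^g\times\CH_g$ which is periodic in $z$ for the lattice $\tau\Z^g+D\Z^g$, where $D$ is a fixed polarization type. Examples are the affine coordinates of the embeddings studied in \cite{PS}. We prove (see Theorem \ref{abelian} and Corollary \ref{theta}):

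\begin{thm}\label{main2}
Every germ of an abelian function lies in the field generated by $\CS_{\nu r_g+1}$. If the function is not constant in $z$, then each of its germs is transcendental over the field generated by $\CS_{\nu r_g}$. No germ of a Riemann theta function belongs to $\CS_{\nu r_g}$.
\end{thm}

In particular, Jacobi's $\vartheta(z,\tau)$ and Weierstrass's $\wp(z,\tau)$ cannot be obtained from analytic functions of one variable by arithmetic operations, composition and implicit definition.

Let $\R_{q,exp}$ be the expansion of the real field by $\exp$ and all restricted analytic functions of at most $q$ variables, where $q\geq1$. The two theorems give (see Section \ref{omin}):

\begin{cor}\label{main3}
A function as in Theorem \ref{main1} is definable in $\R_{q,exp}$ on some non-empty open set if and only if $q\geq g(g+1)$. For an abelian function which is not constant in $z$, the condition is $q\geq g(g+1)+1$.
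\end{cor}

Theorem \ref{main1} is a special case of a theorem on periods (see Theorem \ref{periods}).

\begin{thm}\label{main4}
Consider a polarized $\Z$-variation of Hodge structure on a smooth variety $S$, whose connected algebraic monodromy group $G$ is almost simple over $\Q$. Let $x$ be a holomorphic germ into $S$ with Zariski dense image, along which the period map has rank $r$, and let $Y$ be the matrix of periods along $x$. If $q<\nu r$, then $(x,Y)$ has transcendence degree at least $\dim G$ over the field generated by $\CL_q$.
\end{thm}

If $\CL_q$ is replaced by the rational functions of the coordinates, this is the Ax--Schanuel inequality of \cite{MPT,BT,BCFN}. Thus that inequality survives when we adjoin every function that can be built from fewer than $r$ variables.

\medskip

The proof studies infinitesimal variations of all germs at once. These form a Lie algebra, which maps onto the Lie algebra of $G$. The main observation is that, for any tuple $u$, the variations which leave unchanged every function of $u$ form an \emph{ideal}. When $u$ is short, a monodromy argument shows that this ideal still maps onto $\Lie G$. Taking commutators, we obtain a variation which moves the periods but changes none of the finitely many auxiliary functions in a given representation.

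The use of horizontal differential forms goes back to Ax \cite{Ax}, and our monodromy argument is adapted from Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN}. The commutator step is the argument of Goursat's lemma, familiar from differential Galois theory.

The method needs a monodromy group of positive dimension. It says nothing about algebraic functions, so Hilbert's original question on the equation of degree seven, and the related problem of resolvent degree \cite{FW}, are not settled here.

\section{Conventions and Notations}

\subsection{Conventions}
Varieties are complex and irreducible. We work at a point of a complex manifold with given holomorphic coordinates. We write $t=(t_1,\dots,t_m)$ for these coordinates if $k=\C$, and for their real and imaginary parts if $k=\R$. We let $K$ be the fraction field of the ring of complex formal power series in $t$ at this point, with the derivations $\partial_j=\partial/\partial t_j$. Its field of constants is $\C$.

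An \emph{extension} of $K$ is a field $U\supseteq K$ with commuting derivations extending the $\partial_j$. We write $\C_U$ for its field of constants. The symbol $\Omega$ denotes K\"ahler differentials, and $\theta(v)$ is the value of a $1$-form $\theta$ on a derivation $v$.

\subsection{Notations used in the paper}\ 

\medskip
\noindent
\begin{tabular}{lll}
$P,\ \omega$ & The bundle of flat frames and its connection form & \S\ref{frames}\\
$K_q,\ L_q$ & The subfields of $K$ generated by $\CS_q$ and $\CL_q$ & \S\ref{classes}\\
$\CD$ & The span of $\partial_1,\dots,\partial_m$ & \S\ref{lie}\\
$F_u,\ U^u$ & The derivations in $\CD$ killing $u$, and their constants & \S\ref{lie}\\
$\CN,\ \CN_u$ & The Lie algebra of variations and its ideals & \S\ref{lie}\\
$\fh_u,\ \fn_u$ & A subspace of $\Lie G$ and the ideal it generates & \S\ref{exist}
\end{tabular}

\section{Flat connections and their monodromy}

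This section collects the facts we need about periods. General references are \cite{Del} and \cite{Sch}.

\subsection{The bundle of flat frames}\label{frames}
Let $S$ be a smooth variety carrying an algebraic flat connection of rank $n$ with regular singularities. After shrinking $S$ around a given point, the flat frames are the invertible solutions of $dY=AY$, where $A$ is a matrix of algebraic $1$-forms. Fix a solution $Y_0$ on the universal cover. Let $G\subseteq GL_n(\C)$ be the Zariski closure of its monodromy, and let $\fg=\Lie G$. After passing to a finite \'etale cover we assume that $G$ is connected.

\begin{fact}
The set $P\subseteq S\times GL_n(\C)$ whose fibre over $s$ is $Y_0(s)G$ is an algebraic subvariety.
\end{fact}

Indeed, $G$ is the stabilizer of a line in a tensor construction, and by \cite{Del} the flat subbundles of a regular connection are algebraic.

On $P$ we have the algebraic $1$-form $\omega=Y^{-1}(dY-AY)$. If we write locally $Y=Y_0h$ with $h\in G$, then $\omega=h^{-1}dh$. Hence $\omega$ has values in $\fg$, and
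\begin{equation}\label{MC}
d\omega+\omega\wedge\omega=0.
\end{equation}

\begin{claim}\label{monodromy}
Let $Z\to P$ be a morphism from a smooth variety, and let $H\subseteq G$ be an algebraic subgroup. If the pull-back of $\omega$ has values in $\Lie H$, then the monodromy of $Z\to S$ lies in a conjugate of $H$.
\end{claim}
\proof On the universal cover of $Z$ write $Y=Y_0h$. Since $h^{-1}dh$ has values in $\Lie H$, the values of $h$ lie in one coset $h_0H$. Since $Y$ is single-valued on $Z$, the monodromy acts on $h$ by left multiplication. It therefore lies in $h_0Hh_0^{-1}$. \qed

\subsection{Variations of Hodge structure}
Suppose that the connection underlies a polarized $\Z$-variation of Hodge structure. It is then regular, and $G$ is a semisimple group defined over $\Q$. After shrinking $S$, the differential of the period map is given by a matrix $\kappa$ of algebraic $1$-forms on $S$. The following is a consequence of the theorem of the fixed part \cite[\S7]{Sch}.

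\begin{fact}\label{fixed}
If a morphism $Z\to S$ from a smooth variety has finite monodromy, then the pull-back of $\kappa$ to $Z$ vanishes.
\end{fact}

\begin{claim}\label{simple}
Assume that $G$ is almost simple over $\Q$. If the monodromy of $Z\to S$ lies in a proper normal algebraic subgroup of $G_\C$, then the pull-back of $\kappa$ to $Z$ vanishes.
\end{claim}
\proof The monodromy consists of elements of $G(\Q)$ with trivial image in one simple factor of the adjoint group over $\C$. These factors are permuted transitively by the Galois group. So the monodromy is central, hence finite, and Fact \ref{fixed} applies. \qed

\subsection{The universal abelian variety}\label{universal}
Fix a polarization type $D$. Let $\CA=\Gamma\backslash\CH_g$, where $\Gamma$ is a congruence subgroup small enough for the universal abelian scheme $B\to\CA$ to exist. We write $b(z,\tau)\in B$ for the point corresponding to $(z,\tau)$. The following descriptions are classical (see \cite{BL}, and \cite{And} for 1-motives).

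\begin{fact}\label{siegel}\leavevmode
\begin{enumerate}[(a)]
\item For the first cohomology of $B\to\CA$ we have $G=Sp_{2g}$. The entries of $\tau$, and all modular forms for $\Gamma$, are rational functions of the point of $\CA$ and its period matrix $Y$.
\item The 1-motives $[\Z\to B_\tau]$, $1\mapsto b$, give a regular connection on $B$ with $G=Sp_{2g}\ltimes V$, where $V=\C^{2g}$ is the standard representation. Its periods are generated by those of $B_\tau$ and $2g$ abelian integrals, namely the logarithm of a lift of $b$ to the universal vector extension. Of these, $g$ are linear combinations of $z_1,\dots,z_g$ with coefficients meromorphic in $\tau$.
\end{enumerate}
\end{fact}

\begin{claim}\label{mixed}
Let $Z\to B$ be a morphism from a smooth variety. If its monodromy lies in $V$, then $Z\to\CA$ is constant. If its monodromy is trivial, then $Z\to B$ is constant.
\end{claim}
\proof The first statement follows from Fact \ref{fixed}. In the second, $Z$ therefore maps into one abelian variety, and this map extends to a smooth compactification of $Z$. The pull-backs of the forms $dz_j$ are holomorphic there and have no periods, so they vanish. \qed

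\section{Functions built from functions of $q$ variables}\label{classes}

By a \emph{germ} we now mean a formal power series over $k$, in any number of variables and centred at any point.

\begin{defn}\label{def-class}
$\CS_q$ is the smallest class of germs with the following properties.
\begin{enumerate}[(i)]
\item It contains all polynomials and all germs in at most $q$ variables.
\item It is closed under composition.
\item Suppose that $f_1(w,y),\dots,f_l(w,y)$ are in the class and vanish at their centre, where the square matrix $(\partial f_i/\partial y_j)$ is invertible. Then the components of the solution $y(w)$ of $f(w,y)=0$ are in the class.
\end{enumerate}
$\CL_q$ is the smallest class satisfying (i)--(iii) and the following.
\begin{enumerate}[(i)]\setcounter{enumi}{3}
\item If all first partial derivatives of $f$ are in the class, then so is $f$.
\end{enumerate}
\end{defn}

\begin{rem}
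Property (iii) allows division by units. An induction using the chain rule and Cramer's rule then shows that both classes are closed under partial differentiation. Passing to Taylor series commutes with all the operations. So any function built in this way from holomorphic or $C^\infty$ functions has its Taylor series in the corresponding class.
\end{rem}

\begin{ntn}
We denote by $K_q$ and $L_q$ the subfields of $K$ generated over $\C$ by the germs in the variables $t$, at our base point, which belong to $\CS_q$ and $\CL_q$ respectively.
\end{ntn}

\section{Variations of differential fields}

In this section we prove a general result (Theorem \ref{general}) on derivations which move a flat frame and preserve prescribed functional relations.

We keep the notation of \S\ref{frames}. Let $x$ be a holomorphic germ into $S$ with Zariski dense image, and let $Y=Y_0\circ x$. Then $p=(x,Y)$ is a point of $P(K)$, and $\C(S)\subseteq\C(p)\subseteq K$. We pull $\omega$ back to an element of $\fg\otimes\Omega_{K/\C}$. Since $Y$ is flat, $\omega(\partial_j)=0$ for all $j$.

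\subsection{The Lie algebra of variations}\label{lie}
Let $U$ be an extension of $K$, and let $\CD$ be the $U$-span of $\partial_1,\dots,\partial_m$.

\begin{defn}
A \emph{variation} is a derivation $v$ of $U$ such that $v(\C_U)=0$ and $[v,\CD]\subseteq\CD$. The variations form a Lie algebra $\CN$ over $\C_U$, in which $\CD$ is an ideal.

For a finite tuple $u$ from $K$, put
\[
F_u=\{\xi\in\CD:\xi u=0\},\qquad U^u=\{y\in U:\xi y=0\text{ for all }\xi\in F_u\}.
\]
We let $\CN_u$ be the set of variations which agree on $U^u$ with some element of $\CD$.
\end{defn}

We think of $U^u$ as the field of all functions of $u$. Note that $\CD\subseteq\CN_u$, that $\CN_\emptyset=\CN$, and that $\CN_u$ depends only on $F_u$.

Choose a maximal subtuple of $u$ with linearly independent gradients. Complete it by a subtuple $s$ of $t$ to a tuple $y=(y_1,\dots,y_m)$ with invertible Jacobian matrix. Let $\delta_1,\dots,\delta_m$ be the basis of $\CD$ determined by $\delta_iy_i=1$ and $\delta_iy_j=0$ for $j\neq i$. We call $y$ \emph{coordinates adapted to $u$}. The $\delta_i$ commute and have coefficients in $K$. Those dual to $s$ form a basis of $F_u$. Hence $U^u$ is stable under every $\delta_i$.

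\begin{claim}\label{ideal}
$\CN_u$ is an ideal of $\CN$.
\end{claim}
\proof Take coordinates adapted to $u$. For $v\in\CN$ let $\bar v=v-\sum v(y_i)\delta_i$. This is the unique element of $v+\CD$ which kills $y$. By uniqueness, $v\mapsto\bar v$ is a homomorphism of Lie algebras.

The bracket $[\bar v,\delta_i]$ lies in $\CD$ and kills $y$, so it is zero. Therefore $\bar v$ preserves $U^u$, and $v\mapsto\bar v|_{U^u}$ is a representation of $\CN$. Its kernel is clearly contained in $\CN_u$. Conversely, if $v\in\CN_u$ then $\bar v$ agrees on $U^u$ with some $\eta\in\CD$. This $\eta$ kills the part of $y$ taken from $u$, so it lies in $F_u$ and kills $U^u$. Thus $\CN_u$ is the kernel. \qed

\begin{claim}\label{hom}
The map $v\mapsto\omega(v)$ is a homomorphism of Lie algebras $\CN\to\fg\otimes\C_U$, which vanishes on $\CD$.
\end{claim}
\proof By \eqref{MC}, any two $\C$-derivations $v,v'$ of $U$ satisfy
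\[
v\,\omega(v')-v'\omega(v)-\omega([v,v'])+[\omega(v),\omega(v')]=0.
\]
For $v\in\CN$ and $v'\in\CD$ this gives $v'\omega(v)=0$, so $\omega(v)$ is constant. For $v,v'\in\CN$ the first two terms therefore vanish. \qed

\subsection{Existence of variations}\label{exist}
A \emph{differential module} over a field with commuting derivations $\delta_i$ is a vector space with commuting operators $\delta_i$ satisfying the Leibniz rule. If $L\subseteq K$ is a differential subfield, then $\Omega_{K/L}$ is such a module under the Lie derivatives $\delta(f\,dh)=\delta f\,dh+f\,d(\delta h)$. Its homomorphisms into an extension $U$ are the $L$-derivations $K\to U$ which commute with the $\delta_i$.

\begin{claim}\label{extend}
Let $M_0\subseteq M$ be differential modules over a differential field $U_0$, and let $\phi:M_0\to U$ be a homomorphism into an extension of $U_0$. Then $\phi$ extends to a homomorphism from $M$ into an extension of $U$.
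\end{claim}
\proof Let $M'$ be the quotient of $(U\otimes M)\oplus U$ by the span of the elements $(1\otimes\mu,-\phi(\mu))$, for $\mu\in M_0$. The class $e$ of $(0,1)$ is non-zero and is killed by the operators. The ring $\operatorname{Sym}_U(M')/(e-1)$ is a polynomial ring over $U$, on which the operators induce commuting derivations. Its fraction field is the required extension. \qed

\begin{ntn}
For a tuple $u$ from $K$, let $\fh_u$ be the smallest complex subspace of $\fg$ such that the image of $\omega$ in $\fg\otimes\Omega_{K/K^u}$ lies in $\fh_u\otimes\Omega_{K/K^u}$. Let $\fn_u$ be the ideal of $\fg$ generated by $\fh_u$.
\end{ntn}

\begin{prop}\label{existence}
Let $u_1,\dots,u_l$ be tuples from $K$, and let $a_i\in\fh_{u_i}$. There are an extension $U$ of $K$ and variations $v_i\in\CN_{u_i}$ with $\omega(v_i)=a_i$.
\end{prop}
\proof Consider first a single pair $(u,a)$. Take adapted coordinates, with $s$ and $\delta_j$ as above. Call a derivation from an extension $U'$ of $K$ into a larger extension \emph{good} if it commutes with the $\delta_j$ and kills both $s$ and $(U')^u$.

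\medskip\noindent{\bf Step 1: there is a good derivation $v$ on $K$ with $\omega(v)=a$.}
Write $\omega=\sum e_j\otimes\omega_j$ in $\fg\otimes\Omega_{K/K^u}$, where $(e_j)$ is a basis of $\fh_u$. By the minimality of $\fh_u$, the $\omega_j$ are linearly independent over $\C$.

Let $L=K^u(s)$, a differential subfield of $K$. The $\omega_j$ remain independent over $\C$ in $\Omega_{K/L}$. Indeed, suppose that a linear combination of them equals $\sum c_i\,ds_i$ in $\Omega_{K/K^u}$. Evaluating on the derivation dual to $s_i$, on which $\omega$ vanishes, gives $c_i=0$.

By Cartan's formula, \eqref{MC} and $\omega(\delta_i)=0$, the $\omega_j$ are killed by the Lie derivatives along all the $\delta_i$. Since the constants of $K$ are $\C$, differentiating a shortest linear relation shows that the $\omega_j$ are independent over $K$ in $\Omega_{K/L}$. If $a=\sum\lambda_je_j$, then $\omega_j\mapsto\lambda_j$ is a homomorphism of differential modules on their span. Extend it to $\Omega_{K/L}$ by Claim \ref{extend}.

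\medskip\noindent{\bf Step 2: a good derivation $v:U'\to U''$ extends to a good derivation on $U''$.}
The field $(U'')^u$ is the field of constants of some of the $\delta_j$, and $U'$ is stable under these. Hence $U'$ and $(U'')^u$ are linearly disjoint over $(U')^u$. So $v$ extends to their compositum $W$ by killing $(U'')^u$. The field $W$ is stable under the $\delta_j$, and the extension commutes with them, as one checks on generators.

In characteristic zero $U''\otimes\Omega_{W/\C}$ embeds in $\Omega_{U''/\C}$. So Claim \ref{extend} extends $v$ to $U''$. Its values can be taken in an extension of any given extension of $U''$.

\medskip
Apply Step 1 to each pair $(u_i,a_i)$, enlarging the target each time. Then apply Step 2 to the $l$ derivations in turn, and repeat indefinitely. On the union $U$ of the resulting chain of fields we obtain derivations $v_i:U\to U$. Each $v_i$ commutes with a basis of $\CD$ and kills $U^{u_i}\supseteq\C_U$. Thus $v_i\in\CN_{u_i}$. \qed

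\subsection{The ideals $\fn_u$ and algebraic subvarieties}

\begin{claim}\label{subvariety}
Suppose that $\fh_u\subseteq\Lie H$ for an algebraic subgroup $H$ of $G$. Let $\alpha$ be a rational $1$-form on $S$ such that $\alpha(\xi)\neq0$ for some $\xi\in F_u$. Then there is a morphism $Z\to S$ from a smooth variety, with monodromy in a conjugate of $H$, on which the pull-back of $\alpha$ is defined and non-zero.
\end{claim}
\proof The components of $\omega$ in $\fg/\Lie H$ vanish in $\Omega_{K/K^u}$. So they vanish in $\Omega_{K/E}$ for some subfield $E\subseteq K^u$ which is finitely generated over $\C$. As we are in characteristic zero, they vanish in $\Omega_{E(p)/E}$. On the other hand $\alpha\neq0$ in $\Omega_{E(p)/E}$, because $\xi$ kills $E$.

Realize $E\subseteq E(p)$ by a smooth morphism of smooth varieties $W\to T$, with a morphism $W\to P$ induced by $p$. Let $Z$ be a component of a general fibre of $W\to T$, shrunk so that $\alpha$ is defined on it. On $Z$ the form $\omega$ has values in $\Lie H$, and $\alpha$ is non-zero. Now use Claim \ref{monodromy}. \qed

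\begin{thm}\label{general}
Assume that $[\fg,\fg]=\fg$, and let $u_1,\dots,u_N$ be tuples from $K$. There is an extension $U$ of $K$ in which $\omega(\CN)=\fg\otimes\C_U$ and
\[
\omega(\CN_{u_1}\cap\dots\cap\CN_{u_N})\supseteq[\fn_{u_1},[\fn_{u_2},\dots,[\fn_{u_{N-1}},\fn_{u_N}]\dots]]\otimes\C_U .
\]
\end{thm}
\proof We first show that $\fh_\emptyset$ generates $\fg$. Otherwise it generates a proper subalgebra $\fh$. By a theorem of Chevalley, the algebraic hull of $\fh$ has the same derived algebra as $\fh$. Since $\fg$ is perfect, this hull is the Lie algebra of a proper algebraic subgroup $H$.

Let $Z\subseteq P$ be the smooth part of the locus of $p$ over $\C$. By Claim \ref{monodromy}, its monodromy lies in a conjugate of $H$. But $Z\to S$ is dominant, so the image of $\pi_1(Z)$ has finite index in $\pi_1(S)$. Its monodromy is then Zariski dense in the connected group $G$, a contradiction.

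Apply Proposition \ref{existence} to bases of $\fh_\emptyset,\fh_{u_1},\dots,\fh_{u_N}$. By Claim \ref{hom}, $\omega(\CN)$ is a subalgebra containing $\fh_\emptyset$, so it equals $\fg\otimes\C_U$. By Claim \ref{ideal}, $\omega(\CN_{u_i})$ is then an ideal. It contains $\fh_{u_i}$, hence $\fn_{u_i}\otimes\C_U$. Finally, an iterated bracket of ideals is contained in their intersection. \qed

\section{Algebraic independence of periods}

We now connect the ideals $\CN_u$ with the classes of Section \ref{classes}.

\begin{defn}
Let $f$ be a germ, and let $w$ be a tuple of germs in the variables $t$ whose value at the base point is the centre of $f$. Write $f_j$ for the partial derivatives of $f$. A derivation $v$ \emph{respects $f$ at $w$} if
\[
v(f(w))=\sum_jf_j(w)\,v(w_j).
\]
\end{defn}

By the chain rule, the elements of $\CD$ respect every germ.

\begin{claim}\label{respect}
Let $f\in\CL_q$ and let $w$ be as above. There are $d\geq0$ and tuples $u_1,\dots,u_N$, each consisting of at most $q$ germs over $k$, with the following property. In every extension $U$, each element of the $d$-th derived algebra of $\bigcap_i\CN_{u_i}$ respects $f$ at $w$. If $f\in\CS_q$ we can take $d=0$.
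\end{claim}
\proof We use induction on the construction of $f$, for all $w$ at once. When several germs are involved we collect their tuples and take the largest $d$.

(i) Every $\C$-derivation respects polynomials. If $f$ has at most $q$ variables, take $u=w$. Then $w$ and $f(w)$ lie in $U^u$, and on this field each $v\in\CN_u$ agrees with an element of $\CD$.

(ii) If $v$ respects the components of $h$ at $w$, and respects $f$ at $h(w)$, then it respects $f\circ h$ at $w$.

(iii) Suppose that $v$ respects the components of $f$ at $(w,y(w))$, where $f(w,y(w))=0$. Then $f_w\,v(w)+f_y\,v(y(w))=0$. Since $f_y$ is invertible and $y'=-f_y^{-1}f_w$, it follows that $v$ respects $y$ at $w$.

(iv) Suppose that all elements of a subalgebra $\mathcal J\subseteq\CN$ respect the partial derivatives $f_j$ at $w$. Put $\theta=d(f(w))-\sum f_j(w)\,dw_j$. Then $d\theta=-\sum d(f_j(w))\wedge dw_j$. By the symmetry of second derivatives, for $v,v'\in\mathcal J+\CD$ we have
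\[
0=d\theta(v,v')=v\,\theta(v')-v'\theta(v)-\theta([v,v']).
\]
Taking $v'\in\CD$ shows that $\theta(v)$ is constant. Taking $v,v'\in\mathcal J$ then shows that $\theta([v,v'])=0$. So $[\mathcal J,\mathcal J]$ respects $f$ at $w$. This is the only step which increases $d$. \qed

\begin{rem}\label{normalize}
Suppose that $v\in\CN$ respects $f$ at $t$. Then $\tilde v=v-\sum v(t_j)\partial_j$ kills $t$ and $f$. Moreover $\omega(\tilde v)=\omega(v)$, and $\tilde v$ belongs to the same ideals $\CN_u$ as $v$.
\end{rem}

\begin{rem}\label{rank}
Let $\tau$ be a tuple of holomorphic germs of rank $r$. Put $u_0=\tau$ if $k=\C$, and $u_0=(\operatorname{Re}\tau,\operatorname{Im}\tau)$ if $k=\R$. Then $F_{u_0}$ has codimension $\nu r$ in $\CD$.

Let $u$ consist of at most $q$ germs over $k$, and suppose that $F_u$ kills $\tau$. Then $F_u\subseteq F_{u_0}$. (For $k=\R$, note that $F_u$ is spanned by real vector fields, and these also kill $\bar\tau$.) Hence $q\geq\nu r$, and if $q=\nu r$ then $F_u=F_{u_0}$.
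\end{rem}

\begin{thm}\label{periods}
Assume that the connection underlies a polarized $\Z$-variation of Hodge structure, and that $G$ is almost simple over $\Q$. Let $r$ be the rank of the period map along $x$. If $q<\nu r$, then
\[
\td_{L_q}L_q(x,Y)\geq\dim G.
\]
\end{thm}
\proof It is enough to prove the inequality over $E=\C(t,f_1,\dots,f_l)$, for finitely many $f_i\in\CL_q$. Let $u_1,\dots,u_N$ and $d$ be given by Claim \ref{respect} for these germs at $t$.

We claim that $\fn_{u_i}=\fg$ for each $i$. By Remark \ref{rank}, some $\xi\in F_{u_i}$ does not kill the period map. So $\alpha(\xi)\neq0$ for some entry $\alpha$ of $\kappa$. If $\fn_{u_i}\neq\fg$, it is the Lie algebra of a proper normal subgroup of the semisimple group $G_\C$. Claim \ref{subvariety} then gives $Z\to S$ with monodromy in this subgroup and $\alpha\neq0$ on $Z$. This contradicts Claim \ref{simple}.

Since $\fg$ is perfect, Theorem \ref{general} gives an extension $U$ in which $\bigcap_i\CN_{u_i}$ maps onto $\fg\otimes\C_U$. So does its $d$-th derived algebra. By Remark \ref{normalize}, every element of $\fg$ is therefore of the form $\omega(v)$, for a derivation $v$ of $U$ which kills $E$. Hence the components of $\omega$ are linearly independent in $\Omega_{E(p)/E}$. The dimension of this space is $\td_EE(p)$. \qed

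\medskip

To obtain Theorem \ref{main4} as stated, lift $x$ to a finite \'etale cover on which the algebraic monodromy group is connected. This does not change transcendence degrees.

\section{Modular forms and theta functions}

\subsection{Modular forms}
Here the coordinates $t$ are given by the entries of $\tau\in\CH_g$.

\begin{thm}\label{modular}
Let $q<\nu r_g$, and let $p$ be the germ given by the point of $\CA$ and its periods. Then $\C(p)$ and $L_q$ are algebraically independent over $\C(\tau)$. In particular, a non-constant quotient of modular forms is transcendental over $L_q$.
\end{thm}
\proof By Fact \ref{siegel}(a), $\C(\tau)\subseteq\C(p)$. Hence
\[
\td_{\C(\tau)}\C(p)\leq\dim P-r_g=\dim G .
\]
By Theorem \ref{periods}, this transcendence degree is still at least $\dim G$ over $L_q$. This proves the independence.

A quotient $f$ of modular forms lies in $\C(p)$, for suitable $\Gamma$, and is invariant under a lattice of translations of $\tau$. If $f$ were algebraic over $\C(\tau)$, the coefficients of its minimal polynomial would be periodic rational functions. They would then be constant, and so would $f$. \qed

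\subsection{Abelian functions}
Now the coordinates $t$ are given by $(z,\tau)$, near a point $(z^0,\tau^0)$. Let $E\subseteq K$ be the field of meromorphic germs in $\tau$ alone, and let $b=b(z,\tau)$. The field $E(b)$ has transcendence degree $g$ over $E$. It contains the germs of all abelian functions, by GAGA for the projective morphism $B\to\CA$.

\begin{thm}\label{abelian}\leavevmode
\begin{enumerate}
\item $E(b)\subseteq K_{\nu r_g+1}$.
\item If $q=\nu r_g$, every element of $E(b)$ which is not constant in $z$ is transcendental over $K_q$.
\end{enumerate}
\end{thm}
\proof (1) Write $z-z^0=\sum_{j=1}^{\nu g}c_je_j$, where $(e_j)$ is a basis of $\C^g$ over $k$ and $c_j\in k$. In the group law of $B\to\CA$ we have
\[
b(z,\tau)=b(z^0,\tau)+\sum_j b(c_je_j,\tau).
\]
Each summand is an analytic germ into $B$ in at most $\nu r_g+1$ variables over $k$. The group law is a morphism, so local affine coordinates of $b$ belong to $\CS_{\nu r_g+1}$. Clearly $E\subseteq K_{\nu r_g+1}$ as well.

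\medskip
(2) We use the connection on $B$ from Fact \ref{siegel}(b). Its Lie algebra $\fg=\mathfrak{sp}_{2g}\ltimes V$ is perfect, its only ideals are $0$, $V$ and $\fg$, and $[\fg,V]=V$.

Fix $f_1,\dots,f_l\in\CS_q$. Let $u_1,\dots,u_N$ be given by Claim \ref{respect}, with $d=0$, and let $u_0$ be attached to $\tau$ as in Remark \ref{rank}. We add $u_0$ to the list and delete the other tuples $u_i$ with $F_{u_i}=F_{u_0}$. This can only decrease the intersection of the ideals $\CN_{u_i}$.

Let $u_i\neq u_0$ be one of the remaining tuples. By Remark \ref{rank}, $F_{u_i}$ does not kill $\tau$, so it does not kill some rational function $h$ on $\CA$. If $\fn_{u_i}\subseteq V$, Claim \ref{subvariety} with $\alpha=dh$ contradicts the first part of Claim \ref{mixed}. Hence $\fn_{u_i}=\fg$.

Similarly, $F_{u_0}$ does not kill all rational functions on $B$. By Claim \ref{subvariety} and the second part of Claim \ref{mixed}, $\fn_{u_0}\neq0$. Hence $\fn_{u_0}\supseteq V$.

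Theorem \ref{general} and Remark \ref{normalize} now give, for each $a\in V$, a variation $v\in\CN_{u_0}$ with $\omega(v)=a$ which kills $t,f_1,\dots,f_l$. On $U^{u_0}$ it agrees with an element of $\CD$ which kills $u_0$. So it kills $U^{u_0}$, and in particular $E$. For $E'=E(t,f_1,\dots,f_l)$ we conclude that
\[
\td_{E'}E'(p)\geq\dim V=2g.
\]

The field $E'$ contains $z$ and the periods of $B_\tau$. By Fact \ref{siegel}(b), $E'(p)$ is therefore generated over $E'(b)$ by $g$ elements. So $\td_{E'}E'(b)\geq g$, which means that $E(b)$ and $E'$ are algebraically independent over $E$. An element of $E(b)$ which is not constant in $z$ is transcendental over $E$, hence over $E'$. Since the $f_i$ were arbitrary, (2) follows. \qed

\begin{cor}\label{theta}
For $a,a'\in\R^g$, no germ of the theta function $\vartheta[a,a'](z,\tau)$ with characteristics $a,a'$ belongs to $\CS_{\nu r_g}$.
\end{cor}
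\proof The function $\vartheta=\vartheta[0,0]$ is obtained from $\vartheta[a,a']$ by an affine change of variables and multiplication by the exponential of a polynomial. So it is enough to treat $\vartheta$. If a germ of $\vartheta$ were in $\CS_{\nu r_g}$, then $\partial^2\log\vartheta/\partial z_1^2$ would lie in $K_{\nu r_g}$. This is an abelian function. It has poles, because the theta divisor is ample and so is not invariant under the translations in the direction $z_1$. It is therefore not constant in $z$, contradicting Theorem \ref{abelian}(2). \qed

\section{Appendix: definable functions}\label{omin}

We explain here how Corollary \ref{main3} follows. Take $k=\R$ and $q\geq1$. The family of restricted analytic functions of at most $q$ variables is closed under differentiation. By Gabrielov's theorem \cite{Gab}, the expansion of the real field by this family is model complete. It is polynomially bounded and defines the restricted exponential. So \cite[Theorem B]{DS}, which treats the addition of $\exp$ to such structures, gives the following.

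\begin{fact}\label{mc}
Every set definable in $\R_{q,exp}$ is existentially definable from $\exp$ and the restricted analytic functions of at most $q$ variables.
\end{fact}

The next proof is the standard desingularization argument of Gabrielov and Wilkie. We include it to keep track of the number of variables.

\begin{prop}\label{definable}
Let $f$ be a real function on a non-empty open subset of $\R^m$, definable in $\R_{q,exp}$. At some point, $f$ is analytic and its germ belongs to $\CS_q$.
\end{prop}
\proof Use Fact \ref{mc}, replace inequalities by equations in new variables, and shrink the domain of $f$. The graph of $f$ is then the projection to $(t,y_1)$ of a set $X$ of the following kind. It lies in an open subset of a space with coordinates $(t,y)$, and is the zero set there of finitely many elements of a ring $R$. This ring is generated by the coordinates and by all derivatives of finitely many analytic functions, each depending on at most $q$ of the coordinates. By definable choice and analytic cell decomposition in $\Rae$, we may assume that the domain is connected and that $X$ has an analytic section $\sigma(t)$ over it.

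Let $\fp=\{h\in R:h\circ\sigma=0\}$. Choose $h_1,\dots,h_c\in\fp$, with $c$ maximal, such that a minor $\Delta=\det(\partial h_i/\partial y_j)_{j\in J}$ is not in $\fp$. Choose $t^0$ with $\Delta(\sigma(t^0))\neq0$. Near $\sigma(t^0)$, the set $X'=\{h_1=\dots=h_c=0\}$ is a manifold with coordinates $t$ and $y_j$ for $j\notin J$.

For $j\notin J$, the vector field $\Delta\,\partial/\partial y_j$ on $X'$ is induced by a derivation of $R$. Up to sign, this derivation sends $h$ to the Jacobian minor of $h_1,\dots,h_c,h$ in the variables indexed by $J\cup\{j\}$. By the maximality of $c$ it preserves $\fp$. Thus each $h\in\fp$ vanishes to infinite order at $\sigma(t)$ along the fibre of $X'$ over $t$, for all $t$ near $t^0$. By analyticity, $X'\subseteq X$ near $\sigma(t^0)$.

Add to $h_1=\dots=h_c=0$ the equations setting each $y_j$, $j\notin J$, equal to its value at $\sigma(t^0)$. The resulting system is non-singular, and its solution $y(t)$ is a section of $X$ near $t^0$. By Definition \ref{def-class}(iii), the germ of $y_1(t)=f(t)$ belongs to $\CS_q$. \qed

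\medskip

The proof applies equally to a pair of functions, such as the real and imaginary parts of a holomorphic function. Together with Theorems \ref{modular} and \ref{abelian}(2), it shows that the conditions in Corollary \ref{main3} are necessary.

They are also sufficient. Away from its poles, a quotient of modular forms is analytic in $g(g+1)$ real variables. By the proof of Theorem \ref{abelian}(1), an abelian function is locally a rational expression in analytic functions of at most $g(g+1)+1$ real variables. In both cases the restriction to a suitable small box is definable.

\begin{thebibliography}{99}

\bibitem{And} Y. Andr\'e, \emph{Mumford--Tate groups of mixed Hodge structures and the theorem of the fixed part}, Compositio Math. 82 (1992), 1--24.

\bibitem{Ax} J. Ax, \emph{On Schanuel's conjectures}, Ann. of Math. 93 (1971), 252--268.

\bibitem{BKT} B. Bakker, B. Klingler and J. Tsimerman, \emph{Tame topology of arithmetic quotients and algebraicity of Hodge loci}, J. Amer. Math. Soc. 33 (2020), 917--939.

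\bibitem{BT} B. Bakker and J. Tsimerman, \emph{The Ax--Schanuel conjecture for variations of Hodge structures}, Invent. Math. 217 (2019), 77--94.

\bibitem{Bin} G. Binyamini, \emph{Log-Noetherian functions}, arXiv:2405.16963.

\bibitem{BL} C. Birkenhake and H. Lange, \emph{Complex abelian varieties}, second edition, Springer, 2004.

\bibitem{BCFN} D. Bl\'azquez-Sanz, G. Casale, J. Freitag and J. Nagloo, \emph{A differential approach to Ax--Schanuel, I}, arXiv:2102.03384.

\bibitem{Del} P. Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

\bibitem{DS} L. van den Dries and P. Speissegger, \emph{The field of reals with multisummable series and the exponential function}, Proc. London Math. Soc. 81 (2000), 513--565.

\bibitem{FW} B. Farb and J. Wolfson, \emph{Resolvent degree, Hilbert's 13th problem and geometry}, Enseign. Math. 65 (2019), 303--376.

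\bibitem{Gab} A. Gabrielov, \emph{Complements of subanalytic sets and existential formulas for analytic functions}, Invent. Math. 125 (1996), 1--12.

\bibitem{MPT} N. Mok, J. Pila and J. Tsimerman, \emph{Ax--Schanuel for Shimura varieties}, Ann. of Math. 189 (2019), 945--978.

\bibitem{Ost} A. Ostrowski, \emph{\"Uber Dirichletsche Reihen und algebraische Differentialgleichungen}, Math. Z. 8 (1920), 241--298.

\bibitem{PS} Y. Peterzil and S. Starchenko, \emph{Definability of restricted theta functions and families of abelian varieties}, Duke Math. J. 162 (2013), 731--765.

\bibitem{Ran} S. Randriambololona, \emph{o-minimal structures: low arity versus generation}, Illinois J. Math. 49 (2005), 547--558.

\bibitem{Sch} W. Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. 22 (1973), 211--319.

\bibitem{Ste} M. A. Stepanova, \emph{Analytic complexity of differential algebraic functions}, Sb. Math. 210 (2019), 1774--1787.

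\bibitem{Vit} A. G. Vitushkin, \emph{On Hilbert's thirteenth problem and related questions}, Russian Math. Surveys 59 (2004), 11--25.

\end{thebibliography}

\end{document}
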